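\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ev}{\mathrm{ev}_0}
\newcommand{\forest}{\mathfrak{P}}
\newcommand{\Pa}{\mathfrak{P}^{(\alpha)}}
\newcommand{\Pb}{\mathfrak{P}^{(\beta)}}

\begin{document}

\title{Flagged forests and the grove basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that forest polynomials expand in grove polynomials, their $K$-theoretic analogue, with coefficients that alternate in sign with the degree. This answers a question of Nadeau, Spink and Tewari. Both families are generating functions of $(\P,\rho)$-partitions, where $\P$ is a binary forest and $\rho$ is a system of upper bounds. We let $\rho$ vary over a larger class, the flagged forests, and show that lowering the bounds one at a time decomposes the set of $(\P,\rho)$-partitions without leaving this class. This gives a cancellation-free rule for the coefficients. More generally, the set-valued generating function of any flagged forest with parameter $\alpha$ expands in grove polynomials with parameter $\beta$ with coefficients in $\N[\alpha,\alpha-\beta]$. As applications, we show that products of forest polynomials and Schubert polynomials also alternate in the grove basis.
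\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:intro}

Stanley's theory of $\P$-partitions \cite{Sta72} attaches a quasisymmetric function to every labelled poset. Assaf and Bergeron \cite{AB20} imposed an upper bound $\rho(v)$ on the value at each element $v$, which turns the generating function into a polynomial. For the bounds that they call flags, they proved that this polynomial is a positive sum of slide polynomials \cite{AS17}. Nadeau and Tewari \cite{NT24a,NT24b} took $\P$ to be a binary forest and obtained the \emph{forest polynomials}, a basis in which Schubert polynomials expand positively.

Recently, Nadeau, Spink and Tewari \cite{NST26} defined a set-valued version, the \emph{grove polynomials}. These are to forest polynomials what Grothendieck polynomials are to Schubert polynomials. In the classical setting, Lenart \cite{Len99} showed that Grothendieck polynomials expand positively in Schubert polynomials, and Lascoux \cite{Las04} showed that the inverse expansion alternates in sign. In \cite[Remark~4.10]{NST26} the authors state the analogue of Lenart's theorem for groves. They report empirical evidence for the analogue of Lascoux's theorem and leave it as an open question. We answer this question here.

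All our trees are plane binary trees. A \emph{node} is a vertex with a left child and a right child, and every other vertex is a \emph{leaf}. A \emph{flagged forest} $\Gamma$ is a finite sequence of trees whose leaves are labelled by $\N=\{0,1,2,\ldots\}$ so that, within each tree, the label increases by $0$ or $1$ from one leaf to the next. Let $|\Gamma|$ be the number of nodes, and let $\rho(v)$ be the label of the leftmost leaf descending from the node $v$. A \emph{$\Gamma$-partition} $\kappa$ assigns to each node a nonempty finite set of positive integers such that
\begin{enumerate}
\item if the node $w$ is the left child of $v$, then $\max\kappa(v)\le\min\kappa(w)$,
\item if the node $w$ is the right child of $v$, then $\max\kappa(v)<\min\kappa(w)$, and
\item $\max\kappa(v)\le\rho(v)$.
\end{enumerate}
The generating function of $\Gamma$-partitions is
\begin{equation}\label{e:gf}
  \Pa_{\Gamma}=\sum_{\kappa}\ \prod_{v}\Big(\alpha^{|\kappa(v)|-1}\prod_{j\in\kappa(v)}x_j\Big).
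\end{equation}
When the leaves of the whole forest are labelled $1,2,3,\ldots$ in order, we have an \emph{indexed forest} $F$. In this case $\forest_F=\forest^{(0)}_F$ is the forest polynomial and $\Pb_F$ is the grove polynomial. The answer to the question is the following.

\begin{theorem}\label{thm:alternate}
  For every indexed forest $F$ there is a finite expansion
  \[ \forest_F=\sum_{H}(-\beta)^{|H|-|F|}\,c_{F,H}\,\Pb_H \]
  over indexed forests $H$, in which every $c_{F,H}$ is a nonnegative integer.
\end{theorem}

Corollary~\ref{cor:rule} identifies a set counted by $c_{F,H}$. We obtain Theorem~\ref{thm:alternate} as a special case of our main theorem, proved in Section~\ref{sec:mainproof}.

\begin{theorem}\label{thm:main}
  For every flagged forest $\Gamma$ there is a finite expansion
  \[ \Pa_{\Gamma}=\sum_{H}c_{\Gamma,H}(\alpha,\alpha-\beta)\,\Pb_H \]
  over indexed forests $H$, in which $c_{\Gamma,H}$ is a homogeneous polynomial of degree $|H|-|\Gamma|$ in two variables with nonnegative integer coefficients.
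\end{theorem}

Setting $\alpha=0$ gives Theorem~\ref{thm:alternate}. The other two natural specializations recover positivity results of \cite{NST26}: $\beta=0$ expands groves in forest polynomials, and $\alpha=\beta$ expands a product of groves in groves. The condition on consecutive labels cannot be dropped; see Example~\ref{ex:jump}.

We work with the $(\P,\rho)$-partitions of \cite{AB20}. We treat the bounds as data that may be changed, split the set of partitions by a single comparison, and find a condition on the bounds that survives every split. A similar split appears in \cite{AB20}, where the comparison is between two incomparable elements. In Section~\ref{sec:flagged} it is between an element and its own bound. We combine this with the coefficient extraction operators of \cite{NST24,NST26}. Applied in postorder, these operators can be rewritten so that each of their terms only lowers bounds or removes a node, and this is what determines the signs.

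For other recent work on positivity in the forest basis, see \cite{Lee26,Sam26}. Two applications of the main theorem, to products and to Schubert and Grothendieck polynomials, are given in Section~\ref{sec:applications}.

%
\section{Forest and grove polynomials}
%
\label{sec:review}

We first recall the two bases and the operators that act on them. All polynomials lie in $\Z[\alpha,\beta][x_1,x_2,\ldots]$, all operators are $\Z[\alpha,\beta]$-linear, and the degree of a polynomial is its degree in the variables $x_i$.

\subsection{Indexed forests}
\label{sec:indexed}

A tree is \emph{trivial} if it is a single leaf, and we write $h=(h_L\ h_R)$ for the tree whose root has subtrees $h_L$ and $h_R$. A \emph{cherry} is a node whose children are both leaves.

\begin{definition}[\cite{NT24a,NST26}]\label{def:indexed}
  An \emph{indexed forest} is an infinite sequence of trees $F=(h_1,h_2,\ldots)$, all but finitely many of them trivial, with leaves labelled $1,2,3,\ldots$ from left to right. Its \emph{grove polynomial} is $\Pb_F$, given by \eqref{e:gf}, and its \emph{forest polynomial} is $\forest_F=\forest^{(0)}_F$.
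\end{definition}

Trivial trees do not affect \eqref{e:gf}, so we omit them when writing a forest. An indexed forest is determined by its \emph{code}, whose $i$th entry is the number of nodes $v$ with $\rho(v)=i$ \cite{NT24a}. We use codes as subscripts in examples.

\begin{example}\label{ex:groves}
  We have the following grove polynomials.
  \[
  \begin{array}{lll}
    \text{code} & F & \Pb_F \\ \hline
    101 & (1\ 2)\ (3\ 4) & x_1\big(x_1+x_2+x_3+\beta(x_1x_2+x_1x_3+x_2x_3)+\beta^2x_1x_2x_3\big)\\
    201 & ((1\ 2)\ (3\ 4)) & x_1^2(x_2+x_3+\beta x_2x_3)\\
    111 & (1\ (2\ (3\ 4))) & x_1x_2x_3\\
    211 & ((1\ (2\ (3\ 4)))\ 5) & x_1^2x_2x_3
  \end{array}
  \]
  From these we compute
  \[ \Pa_{101}=\Pb_{101}+(\alpha-\beta)\big(\Pb_{201}+\Pb_{111}\big)+\alpha(\alpha-\beta)\,\Pb_{211}. \]
  The last coefficient shows that both arguments of $c_{\Gamma,H}$ in Theorem~\ref{thm:main} are needed.
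\end{example}

The polynomial $\forest_F$ is homogeneous of degree $|F|$, and it is the part of lowest degree in $\Pb_F$. The following is the only result on forests that the proof of the main theorem takes from the literature.

\begin{theorem}[\cite{NT24a}]\label{thm:basis}
  The forest polynomials form a $\Z$-basis of $\Z[x_1,x_2,\ldots]$.
\end{theorem}

\subsection{Trimming operators}
\label{sec:operators}

Write $\ev f$ for the constant term of $f$.

\begin{definition}[\cite{BS98,NST24}]\label{def:operators}
  For $i\ge1$, define
  \[ R_if=f(x_1,\ldots,x_{i-1},0,x_i,x_{i+1},\ldots),\qquad T_if=\frac{R_{i+1}f-R_if}{x_i}. \]
\end{definition}

The numerator vanishes at $x_i=0$, so $T_if$ is a polynomial. Both operators commute with multiplication by $x_1,\ldots,x_{i-1}$. The operator $R_i$ does not raise degrees, and $T_i$ lowers them. We need the following elementary relations.

\begin{lemma}\label{lem:relations}
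  For every polynomial $f$ and all $j\ge i\ge1$, we have
  \begin{gather}
    T_i(x_{i+1}f)=-R_if, \label{e:sign}\\
    x_jR_if=R_i(x_{j+1}f),\qquad T_jR_if=R_iT_{j+1}f, \label{e:shift}\\
    T_iR_{i+2}f=R_{i+1}T_if. \label{e:far}
  \end{gather}
\end{lemma}

\begin{proof}
  The maps $R_i$ are ring homomorphisms with $R_{i+1}x_{i+1}=0$ and $R_ix_{j+1}=x_j$. This gives \eqref{e:sign} and the first part of \eqref{e:shift}. Next, $R_jR_i=R_iR_{j+1}$ for $j\ge i$, since both sides insert zeros in positions $i$ and $j+1$. Therefore
  \begin{align*}
    x_jT_jR_if&=R_i(R_{j+2}-R_{j+1})f=R_i(x_{j+1}T_{j+1}f)=x_jR_iT_{j+1}f,\\
    x_iT_iR_{i+2}f&=R_{i+1}(R_{i+1}-R_i)f=R_{i+1}(x_iT_if)=x_iR_{i+1}T_if,
  \end{align*}
  and we divide by $x_j$ and $x_i$, respectively.
\end{proof}

%
\section{Flagged forests}
%
\label{sec:flagged}

Order the nodes of a flagged forest so that each node is covered by those of its children that are nodes. Declare the cover weak for a left child and strict for a right child. This gives a labelled poset $\P$, and the $\Gamma$-partitions are the set-valued versions, in the sense of \cite{Buc02,LP07}, of the $(\P,\rho)$-partitions of \cite{AB20}. The bound $\rho$ is constant along weak covers and weakly increasing along strict covers, so it is a $\P$-flag whenever it is positive. If some node has bound $0$, then $\Pa_\Gamma=0$.

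Unlike an indexed forest, a flagged forest may repeat labels, both within a tree and across trees, as in Fig.~\ref{fig:flagged}.

\begin{figure}[ht]
  \begin{center}
    \begin{tikzpicture}[scale=0.9,
        dot/.style={circle,fill=black,inner sep=1.8pt}]
      \node (l1) at (0,3) {$2$};
      \node (l2) at (1,3) {$2$};
      \node (l3) at (2,3) {$3$};
      \node (l4) at (3,3) {$4$};
      \node[dot] (a) at (0.5,2) {};
      \node[dot] (b) at (2.5,2) {};
      \node[dot] (c) at (1.5,0.8) {};
      \draw (a)--(l1) (a)--(l2) (b)--(l3) (b)--(l4);
      \draw (c)-- node[left=2pt] {\small weak} (a);
      \draw (c)-- node[right=2pt] {\small strict} (b);
      \node (m1) at (5,3) {$3$};
      \node (m2) at (6,3) {$4$};
      \node[dot] (d) at (5.5,2) {};
      \draw (d)--(m1) (d)--(m2);
    \end{tikzpicture}
  \end{center}
  \caption{\label{fig:flagged}The flagged forest $((2\ 2)\ (3\ 4))\ (3\ 4)$, drawn with its roots at the bottom.}
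\end{figure}

The requirement that labels increase by at most $1$ is what separates flagged forests from general flags.

\begin{example}\label{ex:jump}
  The tree $(1\ (3\ 4))$ is not a flagged forest, although its bounds form a $\P$-flag. For $\alpha=0$ its generating function is
  \[ x_1(x_2+x_3)=\forest_{101}-\forest_{2}. \]
  Thus the conclusion of Theorem~\ref{thm:main} fails for this tree, even at $\alpha=\beta=0$.
\end{example}

\subsection{Deleting a value}
\label{sec:delete}

For $i\ge1$, let $r_i\Gamma$ be obtained from $\Gamma$ by subtracting $1$ from every label that is at least $i$. This is again a flagged forest.

\begin{proposition}\label{prop:R}
  For every flagged forest $\Gamma$ we have $R_i\Pa_\Gamma=\Pa_{r_i\Gamma}$.
\end{proposition}

\begin{proof}
  The operator $R_i$ discards the $\Gamma$-partitions that use the value $i$, and in the others it decreases every value above $i$ by $1$. This relabelling preserves weak and strict inequalities. It sends $\{1,\ldots,b\}\setminus\{i\}$ onto $\{1,\ldots,b\}$ if $b<i$, and onto $\{1,\ldots,b-1\}$ if $b\ge i$. So it is a bijection onto the $r_i\Gamma$-partitions.
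\end{proof}

\subsection{Decomposition Theorem for flagged forests}
\label{sec:decomposition}

By Proposition~\ref{prop:R}, computing $T_i\Pa_\Gamma$ amounts to comparing $r_{i+1}\Gamma$ with $r_i\Gamma$. These differ only at the leaves labelled $i$ in $\Gamma$, and we lower these leaves one at a time.

\begin{definition}\label{def:lower}
  Let $\lambda_1,\ldots,\lambda_m$ be the leaves labelled $i$ in $\Gamma$, listed tree by tree and from left to right. For $0\le k\le m$, let $\Gamma_k$ be obtained from $r_{i+1}\Gamma$ by changing the labels of $\lambda_1,\ldots,\lambda_k$ to $i-1$.

  Let $\V_i(\Gamma)$ be the set of cherries whose left leaf is labelled $i$. For $v\in\V_i(\Gamma)$ with left leaf $\lambda_k$, set $\Gamma^+_v=\Gamma_{k-1}$ and $\Gamma^-_v=\Gamma_k$. Let $\Gamma/v$ be obtained from $\Gamma^+_v$ by replacing $v$ and its two leaves by one leaf labelled $i$.
\end{definition}

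\begin{lemma}\label{lem:closed}
  Every $\Gamma_k$ and every $\Gamma/v$ is a flagged forest. Moreover, in the tree of $\Gamma_{k-1}$ that contains $\lambda_k$, the leaves before $\lambda_k$ have labels at most $i-1$, and the leaf after $\lambda_k$, if there is one, has label $i$.
\end{lemma}

\begin{proof}
  Consider two consecutive leaves in one tree of $\Gamma$. If neither is labelled $i$, then the difference of their labels is the same in $\Gamma_k$. Otherwise their labels change as follows:
  \begin{align*}
    (i-1,i)&\ \longmapsto\ (i-1,i-1)\text{ or }(i-1,i),\\
    (i,i)&\ \longmapsto\ (i-1,i-1),\ (i-1,i)\text{ or }(i,i),\\
    (i,i+1)&\ \longmapsto\ (i-1,i)\text{ or }(i,i).
  \end{align*}
  So $\Gamma_k$ is flagged.

  A leaf before $\lambda_k$ in the same tree either has label less than $i$ in $\Gamma$ or is one of $\lambda_1,\ldots,\lambda_{k-1}$. The leaf after $\lambda_k$ either is $\lambda_{k+1}$ or has label $i+1$ in $\Gamma$. This proves the last sentence. In particular, $\Gamma/v$ arises from $\Gamma^+_v$ by replacing two consecutive labels $i,i$ by a single $i$, so it is flagged.
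\end{proof}

\begin{theorem}[Decomposition Theorem]\label{thm:decomposition}
  For every flagged forest $\Gamma$ and every $i\ge1$, we have
  \begin{align}
    T_i\Pa_\Gamma&=\sum_{v\in\V_i(\Gamma)}\Big(\Pa_{\Gamma/v}+\alpha\,\Pa_{\Gamma^-_v}\Big),\label{e:T}\\
    (1+\alpha x_i)\,T_i\Pa_\Gamma&=\sum_{v\in\V_i(\Gamma)}\Big(\Pa_{\Gamma/v}+\alpha\,\Pa_{\Gamma^+_v}\Big).\label{e:Tplus}
  \end{align}
\end{theorem}

\begin{proof}
  Since $\Gamma_0=r_{i+1}\Gamma$ and $\Gamma_m=r_i\Gamma$, Proposition~\ref{prop:R} gives
  \[ x_iT_i\Pa_\Gamma=\sum_{k=1}^m\Big(\Pa_{\Gamma_{k-1}}-\Pa_{\Gamma_k}\Big). \]
  Fix $k$. If $\lambda_k$ is not a left child, then it determines no bound, and the $k$th term vanishes. So suppose that $\lambda_k$ is the left child of $v$. The bounds that change belong to $v$ and to the ancestors joined to $v$ by left edges. If one of these ancestors uses the value $i$, then condition (1) forces $\kappa(v)=\{i\}$. Hence the $k$th term is the generating function of the $\Gamma_{k-1}$-partitions with $i\in\kappa(v)$.

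  Suppose first that the right child $w$ of $v$ is a node. Its leftmost leaf is the one after $\lambda_k$, so $\rho(w)=i$ in $\Gamma_{k-1}$ by Lemma~\ref{lem:closed}. But $i\in\kappa(v)$ forces $\min\kappa(w)>i$. So the $k$th term vanishes.

  We are left with $v\in\V_i(\Gamma)$, and we split the partitions into two classes.

  \emph{Those with $\kappa(v)=\{i\}$.} We claim that forgetting $v$ is a bijection onto the $\Gamma/v$-partitions. The bounds of all other nodes are unchanged, so we only need to check that the condition between $v$ and its parent $u$, if it has one, follows from the bound on $u$. If $v$ is a left child, the condition is $\max\kappa(u)\le i$, and $\rho(u)=i$. If $v$ is a right child, the condition is $\max\kappa(u)<i$. In that case the leftmost leaf of $u$ comes before $\lambda_k$, so $\rho(u)\le i-1$ by Lemma~\ref{lem:closed}.

  \emph{Those with $\kappa(v)\supsetneq\{i\}$.} Here $\min\kappa(v)\le i-1$, so no ancestor of $v$ uses the value $i$. Removing $i$ from $\kappa(v)$ therefore gives a $\Gamma^-_v$-partition. This is a bijection, because neither child of $v$ is a node and so $i$ can always be put back.

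  Together the two classes give
  \[ \Pa_{\Gamma^+_v}-\Pa_{\Gamma^-_v}=x_iD_v,\qquad\text{where}\quad D_v=\Pa_{\Gamma/v}+\alpha\,\Pa_{\Gamma^-_v}. \]
  Summing over $v$ proves \eqref{e:T}. The same identity shows that
  \[ (1+\alpha x_i)D_v=D_v+\alpha\Big(\Pa_{\Gamma^+_v}-\Pa_{\Gamma^-_v}\Big)=\Pa_{\Gamma/v}+\alpha\,\Pa_{\Gamma^+_v}, \]
  which proves \eqref{e:Tplus}.
\end{proof}

\begin{example}\label{ex:decomposition}
  Let $\Gamma=(2\ 3)\ (2\ 3)$ and $\alpha=0$, so that the generating function is $(x_1+x_2)^2$. Both cherries lie in $\V_2(\Gamma)$. Removing the first leaves the cherry $(2\ 2)$, and removing the second leaves the cherry $(1\ 2)$. Accordingly,
  \[ T_2(x_1+x_2)^2=(x_1+x_2)+x_1. \]
\end{example}

An indexed forest has only one leaf labelled $i$. Say that $F$ has a \emph{cherry at $i$} if the leaves $i$ and $i+1$ are siblings, and write $F/i$ for the indexed forest obtained by replacing this cherry with a leaf. A forest cannot have cherries at both $i$ and $i+1$. Theorem~\ref{thm:decomposition} and Proposition~\ref{prop:R} give the following trimming formulas for groves; compare \cite{NST26}.

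\begin{corollary}\label{cor:trim}
  If $F$ has no cherry at $i$, then $T_i\Pb_F=0$. If it has one, then
  \[ T_i\Pb_F=\Pb_{F/i}+\beta R_i\Pb_F,\qquad (1+\beta x_i)\,T_i\Pb_F=\Pb_{F/i}+\beta R_{i+1}\Pb_F. \]
\end{corollary}

%
\section{Grove expansions}
%
\label{sec:expansions}

Nadeau, Spink and Tewari \cite{NST26} extract grove coefficients using $K$-theoretic trimming operators. We need to apply such operators in one particular order, so we include a proof of the duality in that form.

\subsection{Extracting coefficients}
\label{sec:extract}

\begin{definition}\label{def:S}
  For a tree $h$ and $i\ge1$, define operators $U_{h,i}$ and $S_{h,i}$ recursively. If $h$ is trivial, then $U_{h,i}=T_i$ and $S_{h,i}$ is the identity. If $h=(h_L\ h_R)$, then
  \[ S_{h,i}=U_{h_R,i}\,S_{h_L,i},\qquad U_{h,i}=T_i\,(1+\beta x_{i+1})\,S_{h,i+1}. \]
  For an indexed forest $H=(h_1,h_2,\ldots)$, set $E_H=\ev\cdots S_{h_2,2}\,S_{h_1,1}$.
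\end{definition}

Say that $h$ \emph{occurs in $F$ at $i$} if some vertex of $F$, together with all its descendants, forms a copy of $h$ whose leftmost leaf is $i$. In this case let $F/(h,i)$ be the indexed forest obtained by replacing this copy with a leaf. The trivial tree occurs at every $i$.

\begin{lemma}\label{lem:S}
  Let $h$ be a nontrivial tree and $F$ an indexed forest. If $h$ does not occur in $F$ at $i$, then $S_{h,i}\Pb_F=0$. If it does, then $S_{h,i}\Pb_F=T_i\Pb_{F'}$, where $F'$ is obtained by replacing this copy of $h$ with a cherry. In this case,
  \begin{align}
    S_{h,i}\Pb_F&=\Pb_{F/(h,i)}+\beta R_i\Pb_{F'},\label{e:Sleft}\\
    (1+\beta x_i)\,S_{h,i}\Pb_F&=\Pb_{F/(h,i)}+\beta R_{i+1}\Pb_{F'}.\label{e:Sright}
  \end{align}
\end{lemma}

\begin{proof}
  The two displayed formulas follow from the first assertion and Corollary~\ref{cor:trim}. We prove the first assertion by induction on the number of nodes of $h=(h_L\ h_R)$.

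  We claim that for every indexed forest $G$ and every $j\ge1$,
  \begin{equation}\label{e:U}
    U_{h_R,j}\Pb_G=
    \begin{cases}
      T_j\Pb_{G/(h_R,\,j+1)} & \text{if $h_R$ occurs in $G$ at $j+1$},\\
      0 & \text{otherwise}.
    \end{cases}
  \end{equation}
  If $h_R$ is trivial, this is the definition. Otherwise we apply the induction hypothesis to $h_R$, and by \eqref{e:Sright} it remains to show that $T_jR_{j+2}\Pb_{G'}=0$ whenever $G'$ has a cherry at $j+1$. By \eqref{e:far} this polynomial equals $R_{j+1}T_j\Pb_{G'}$, which vanishes because $G'$ has no cherry at $j$. This proves \eqref{e:U}.

  Next we claim that $S_{h,i}\Pb_F$ equals $U_{h_R,i}\Pb_{F/(h_L,i)}$ if $h_L$ occurs in $F$ at $i$, and vanishes otherwise. This is again the definition if $h_L$ is trivial. Otherwise we apply the induction hypothesis to $h_L$, and by \eqref{e:Sleft} it remains to show that $U_{h_R,i}R_i\Pb_{F''}=0$ whenever $F''$ has a cherry at $i$. Every index appearing in $U_{h_R,i}$ is at least $i$, so \eqref{e:shift} gives
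  \[ U_{h_R,i}R_i\Pb_{F''}=R_iU_{h_R,i+1}\Pb_{F''}. \]
  By \eqref{e:U}, the right side is either $0$ or $R_iT_{i+1}\Pb_{F''/(h_R,\,i+2)}$. The forest $F''/(h_R,i+2)$ still has a cherry at $i$, so it has none at $i+1$, and the right side vanishes in both cases.

  By the two claims, $S_{h,i}\Pb_F$ vanishes unless we can replace $h_L$ at $i$ by a leaf and then $h_R$ at $i+1$ by a leaf. If we can, it equals $T_i\Pb_{F'}$ for the resulting forest $F'$. This is zero unless $F'$ has a cherry at $i$, that is, unless $h$ occurs in $F$ at $i$.
\end{proof}

We now write $E_H$ as a single product. List the nodes of $H$ in \emph{postorder} $u_1,\ldots,u_{|H|}$. That is, we take the trees from left to right, and within a tree we list the left subtree, then the right subtree, then the root. If $u$ lies in $h_j$, let $p(u)$ be $j$ plus the number of right edges on the path from the root of $h_j$ to $u$. Call $u$ \emph{free} if its right child is a node.

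By \eqref{e:sign} we have $T_i\,(1+\beta x_{i+1})=T_i-\beta R_i$. Unwinding Definition~\ref{def:S} therefore gives
\begin{equation}\label{e:word}
  E_H=\ev\,A_{u_{|H|}}\cdots A_{u_1},\qquad
  A_u=\begin{cases}
    T_{p(u)}-\beta R_{p(u)} & \text{if $u$ is free},\\
    T_{p(u)} & \text{otherwise}.
  \end{cases}
\end{equation}

\begin{proposition}\label{prop:dual}
  We have $E_H\Pb_F=\delta_{F,H}$ for all indexed forests $F$ and $H$. For every polynomial $f$, only finitely many $E_Hf$ are nonzero, and
  \[ f=\sum_H(E_Hf)\,\Pb_H. \]
\end{proposition}

\begin{proof}
  Apply $S_{h_1,1},S_{h_2,2},\ldots$ to $\Pb_F$ in turn, using Lemma~\ref{lem:S}. At step $j$, the second term of \eqref{e:Sleft} is $\beta R_j\Pb_{F'}$, where $F'$ has a cherry at $j$. This cherry has bound $j$, so the term lies in the ideal generated by $x_1,\ldots,x_{j-1}$. All later operators preserve this ideal, and $\ev$ kills it. We may therefore discard these terms.

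  It follows that $E_H\Pb_F$ vanishes unless we can replace $h_1$ at $1$ by a leaf, then $h_2$ at $2$ by a leaf, and so on. If we can, it equals $\ev\Pb_G$ for the resulting forest $G$. This is $1$ if $G$ has no nodes, which means that $F=H$, and it is $0$ otherwise.

  Now let $f$ have degree $d$ and involve only $x_1,\ldots,x_n$. The operators $A_u$ introduce no other variables, and $T_i$ kills polynomials in $x_1,\ldots,x_n$ when $i>n$. So if $E_Hf\neq0$, then by \eqref{e:word} at most $d$ nodes of $H$ are not free, and each of them has $p(u)\le n$. Every node is joined to one of these by a path of right edges, along which $p$ increases by $1$ at each step. Hence $|H|\le nd$, and the nontrivial trees of $H$ are among the first $n$. There are finitely many such $H$.

  Finally, let $g=f-\sum_H(E_Hf)\Pb_H$, so that $E_Hg=0$ for all $H$. Suppose that $g\ne0$, and let $g_e$ be its part of lowest degree $e$. Expand the product \eqref{e:word} for a forest with $|H|=e$. A term with a factor $R_i$ lowers degrees by less than $e$, so it contributes nothing to $E_Hg$. Thus $0=E_Hg=E^0_Hg_e$, where $E^0_H$ is the operator $E_H$ at $\beta=0$. The operators $E_H^0$ are dual to the forest polynomials by the first part of the proof, so $g_e=0$ by Theorem~\ref{thm:basis}. This is a contradiction.
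\end{proof}

\subsection{Positivity}
\label{sec:mainproof}

Set $\delta=\alpha-\beta$, and let $\Cone$ be the set of $\N[\alpha,\delta]$-linear combinations of the polynomials $\Pa_\Gamma$, where $\Gamma$ ranges over all flagged forests. By Proposition~\ref{prop:R}, Lemma~\ref{lem:closed} and Theorem~\ref{thm:decomposition},
\begin{equation}\label{e:cone}
  \Cone\ \text{ is preserved by }\ R_i,\quad T_i\quad\text{and}\quad(1+\alpha x_i)\,T_i\quad\text{for all }i\ge1.
\end{equation}
Multiplication by $1+\beta x_{i+1}$ need not preserve $\Cone$. The next lemma shows that the operators $S_{h,i}$, which involve this multiplication, preserve it nevertheless.

\begin{lemma}\label{lem:cone}
  Let $h$ be a nontrivial tree and let $f\in\Cone$. Then both $S_{h,i}f$ and $(1+\alpha x_i)\,S_{h,i}f$ lie in $\Cone$.
\end{lemma}

\begin{proof}
  We use induction on the number of nodes of $h=(h_L\ h_R)$. The polynomial $f_1=S_{h_L,i}f$ lies in $\Cone$, by induction or because $h_L$ is trivial. If $h_R$ is trivial, then $S_{h,i}f=T_if_1$ and we are done by \eqref{e:cone}.

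  Otherwise set
  \[ g=S_{h_R,i+1}f_1,\qquad g'=(1+\alpha x_{i+1})\,g. \]
  Both lie in $\Cone$ by induction. Since $(1+\beta x_{i+1})g=g'-\delta x_{i+1}g$, relation \eqref{e:sign} gives
  \[ S_{h,i}f=T_ig'+\delta\,R_ig. \]
  By \eqref{e:shift} we have $(1+\alpha x_i)R_ig=R_ig'$, and so
  \[ (1+\alpha x_i)\,S_{h,i}f=(1+\alpha x_i)\,T_ig'+\delta\,R_ig'. \]
  Both right sides lie in $\Cone$ by \eqref{e:cone}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alternate}]
  By Proposition~\ref{prop:dual}, the grove expansion of $\Pa_\Gamma$ is finite, and the coefficient of $\Pb_H$ is $E_H\Pa_\Gamma$. By Lemma~\ref{lem:cone}, this is the constant term of an element of $\Cone$. The constant term of the generating function of a flagged forest is $0$ or $1$, so the coefficient lies in $\N[\alpha,\delta]$.

  Give each $x_j$ weight $1$, and give $\alpha$ and $\beta$ weight $-1$. Then $\Pa_\Gamma$ is homogeneous of weight $|\Gamma|$, and each $A_u$ in \eqref{e:word} lowers weights by $1$. So the coefficient is homogeneous of degree $|H|-|\Gamma|$ in $\alpha$ and $\delta$. This proves Theorem~\ref{thm:main}. Setting $\alpha=0$, so that $\delta=-\beta$, proves Theorem~\ref{thm:alternate}.
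\end{proof}

When $\alpha=0$, the proof reduces to a simple counting rule.

\begin{definition}\label{def:sequence}
  Let $\Gamma$ be a flagged forest, and let $H$ be an indexed forest with nodes $u_1,\ldots,u_m$ in postorder. An \emph{$H$-trimming of $\Gamma$} is a sequence of $m$ moves that starts from $\Gamma$ and ends at a flagged forest without nodes. The $k$th move, applied to the current forest $\Gamma'$, is one of the following:
  \begin{enumerate}
  \item[(i)] choose $v\in\V_{p(u_k)}(\Gamma')$ and replace $\Gamma'$ by $\Gamma'/v$;
  \item[(ii)] if $u_k$ is free, replace $\Gamma'$ by $r_{p(u_k)}\Gamma'$.
  \end{enumerate}
\end{definition}

\begin{corollary}\label{cor:rule}
  For every flagged forest $\Gamma$, the coefficient of $\Pb_H$ in $\forest^{(0)}_\Gamma$ is $(-\beta)^{|H|-|\Gamma|}$ times the number of $H$-trimmings of $\Gamma$. In particular, $c_{F,H}$ is the number of $H$-trimmings of $F$.
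\end{corollary}

\begin{proof}
  Apply \eqref{e:word} to $\forest^{(0)}_\Gamma$. By \eqref{e:T} with $\alpha=0$, each $T_{p(u_k)}$ produces the moves (i). By Proposition~\ref{prop:R}, each $-\beta R_{p(u_k)}$ produces the move (ii) with weight $-\beta$. Then $\ev$ keeps the sequences that end without nodes. Such a sequence has $|\Gamma|$ moves of type (i) and $|H|-|\Gamma|$ moves of type (ii).
\end{proof}

\begin{example}\label{ex:rule}
  Let $H=(1\ (2\ (3\ 4)))$, which has code $111$. In postorder its nodes have $p=3,2,1$, and the last two are free.

  For $F=(1\ 2)\ (3\ 4)$, the first move removes the cherry $(3\ 4)$. No cherry then has left leaf $2$, so the second move is $r_2$, which gives $(1\ 1)$. The third move removes this cherry. So there is one $H$-trimming, in agreement with the case $\alpha=0$ of Example~\ref{ex:groves}:
  \[ \forest_{101}=\Pb_{101}-\beta\,\Pb_{201}-\beta\,\Pb_{111}. \]

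  For $F=(2\ (3\ 4))$, the first move leaves the cherry $(2\ 3)$. We may remove it with the second move, or lower it to $(1\ 2)$ and remove it with the third. So there are two $H$-trimmings, and indeed
  \[ \forest_{011}=x_1x_2+x_1x_3+x_2x_3=\Pb_{011}-2\beta\,\Pb_{111}. \]
\end{example}

\subsection{Two applications}
\label{sec:applications}

Both applications carry a known positivity statement over to a second parameter.

\subsubsection{Products of forest and grove polynomials}
Products of forest polynomials are positive in the forest basis \cite{NT24a,Sam26}, and products of grove polynomials are positive in the grove basis \cite{NST26}. The disjoint union of several indexed forests is usually not an indexed forest, but it is always a flagged forest.

\begin{corollary}\label{cor:product}
  For indexed forests $F_1,\ldots,F_k$, the product $\Pa_{F_1}\cdots\Pa_{F_k}$ expands in the polynomials $\Pb_H$ with coefficients in $\N[\alpha,\alpha-\beta]$. In particular, the grove expansion of $\forest_{F_1}\cdots\forest_{F_k}$ alternates in sign, and its coefficients are given by Corollary~\ref{cor:rule}.
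\end{corollary}

\begin{proof}
  Let $\Gamma$ consist of the nontrivial trees of all the $F_j$, with their labels. The product equals $\Pa_\Gamma$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:product}
  We have $\Pa_{01}=x_1+x_2+\alpha x_1x_2$, and
  \[ \big(\Pa_{01}\big)^2=\Pb_{02}+\Pb_{11}+\big(\alpha+(\alpha-\beta)\big)\big(\Pb_{21}+\Pb_{12}\big)+\alpha^2\,\Pb_{22}. \]
\end{example}

\subsubsection{Schubert and Grothendieck polynomials}
Let $\mathfrak{G}^{(\alpha)}_w$ be the Grothendieck polynomial of a permutation $w$, normalized so that $\mathfrak{G}^{(\alpha)}_{132}=x_1+x_2+\alpha x_1x_2$. Then $\mathfrak{S}_w=\mathfrak{G}^{(0)}_w$ is the Schubert polynomial. By \cite[Corollary~4.8]{NST26}, the polynomial $\mathfrak{G}^{(\alpha)}_w$ is an $\N[\alpha]$-linear combination of the polynomials $\Pa_F$. Applying Theorem~\ref{thm:main} to each term gives the following.

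\begin{corollary}\label{cor:schubert}
  For every permutation $w$, the polynomial $\mathfrak{G}^{(\alpha)}_w$ expands in the polynomials $\Pb_H$ with coefficients in $\N[\alpha,\alpha-\beta]$. In particular, the coefficient of $\Pb_H$ in $\mathfrak{S}_w$ is a nonnegative integer multiple of $(-\beta)^{|H|-\ell(w)}$, where $\ell(w)$ is the length of $w$.
\end{corollary}

\begin{remark}
  The second statement does not follow by composing Lascoux's theorem with \cite[Corollary~4.8]{NST26}. The first of those expansions is positive in $-\beta$ and the second is positive in $\beta$, so their composite contains terms of both signs.
\end{remark}

\end{document}
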